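# The sharp Beurling theorem for the Schrödinger equation on symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquale and Sundari proved that a solution of the Schrödinger equation on a Riemannian symmetric space of noncompact type vanishes if it satisfies a Beurling-type condition at two times. We replace the product of distances in their exponent by the inner product of Cartan projections, determine exactly how much further the weight can be damped, and classify all solutions that appear beyond the threshold. They are derivatives of complex-time heat kernels. We also settle the critical case of their Hardy-type theorem on every such space, with no symmetry assumption on the data.

## 1. Introduction

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and rank $\ell$. We use the standard notation $\mathfrak g=\mathfrak k\oplus\mathfrak p$, $\mathfrak a$, $\mathfrak a^+$, $\Sigma^+$, $m_\alpha$, $\rho$, $W$. The Killing form $\langle\cdot,\cdot\rangle$ identifies $\mathfrak a^*$ with $\mathfrak a$ and is extended complex-bilinearly. Let $\Sigma_0^+$ be the set of indivisible positive roots and let $d=|\Sigma_0^+|$.

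Put $o=eK$ and $\operatorname{Exp}Y=\exp(Y)o$ for $Y\in\mathfrak p$. Every $x\in X$ equals $k\operatorname{Exp}(x^+)$ for some $k\in K$ and a unique $x^+\in\overline{\mathfrak a^+}$, its Cartan projection. The distance from $x$ to $o$ is $\sigma(x)=|x^+|$. Let $\Xi$ be the spherical function of parameter $0$, and let
$$\psi(x)=\prod_{\alpha\in\Sigma^+}\Big(\frac{\langle\alpha,x^+\rangle}{\sinh\langle\alpha,x^+\rangle}\Big)^{m_\alpha/2}.$$

Throughout, $t>0$ is fixed, $f\in L^2(X)$, and $u=e^{it\Delta}f$ is the solution at time $t$ of the free Schrödinger equation with initial value $f$.

### Previous results

The main theorem of Pasquale and Sundari [PS, Theorem 1.1] states that
$$\iint_{X\times X}|f(x)||u(y)|\,\Xi(x)\Xi(y)\,e^{\sigma(x)\sigma(y)/2t}\,dx\,dy<\infty\quad\Longrightarrow\quad f=0.\tag{1}$$
To my knowledge this is the strongest Beurling-type theorem known for this equation.

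It implies that $f=0$ if $|f|\lesssim e^{-\beta_0\sigma^2}$, $|u|\lesssim e^{-\beta_1\sigma^2}$ and $16t^2\beta_0\beta_1>1$. Chanillo [C] had proved this for complex $G$ and $K$-invariant $f$. The critical case $16t^2\beta_0\beta_1=1$, with a factor $\psi$ in both bounds, is classified in [PS, §5], but only for complex $G$ and $K$-invariant $f$.

Other uniqueness theorems for the equation have different hypotheses. Bhowmik and Ray [BR] consider smallness outside sets of finite measure. Miao, Song and Zhou [MSZ] allow a bounded potential on real hyperbolic space and prove uniqueness when $e^{\beta\sigma^2}f,\ e^{\beta\sigma^2}u\in L^2$, $t=1$ and $\beta>1/2$. Potentials are not considered here.

For the Euclidean Fourier transform, Bonami, Demange and Jaming [BDJ] extended the Beurling–Hörmander theorem [Hö] to the weights $e^{|\langle x,y\rangle|}(1+|x|+|y|)^{-N}$; see also [Hed, Gao]. Sarkar and Sengupta [SS1, SS2] proved analogues on $X$ for a function and its Fourier transform, leading to real-time heat kernels. As explained in [PS], results on $X$ for that pair do not transfer to the pair $(f,u)$.

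### New results

Write $X=X_1\times\dots\times X_r$ with irreducible factors, and correspondingly $\mathfrak p=\bigoplus\mathfrak p_j$ and $\mathfrak a=\bigoplus\mathfrak a_j$. A tuple $z\in\mathbb C^r$ acts on $\mathfrak p_{\mathbb C}$, multiplying the $j$th summand by $z_j$. We write $z[Y]=\langle zY,Y\rangle$. Operations on tuples are componentwise, and scalars are identified with constant tuples.

If all $\operatorname{Re}z_j>0$, let $h_z(y,x)$ be the kernel of $\exp(\sum_j z_j\Delta_{X_j})$, and put $h_z(x)=h_z(o,x)$. For a complex polynomial $P$ on $\mathfrak p$, define
$$h_{P,z}(x)=P(\partial_Y)\,h_z(\operatorname{Exp}Y,x)\big|_{Y=0}.$$
For $a\in(0,\infty)^r$, set
$$z(a)=(4a+i/t)^{-1}.$$
Call $w:[0,\infty)\to(0,\infty)$ *admissible* if it is nonincreasing and $w(s)\gtrsim(1+s)^{-N}$ for some $N$.

**Theorem 1.** *Let $w$ be admissible and $0\ne f\in L^2(X)$. The integral*
$$I_w(f)=\iint_{X\times X}|f(x)||u(y)|\,e^{-\langle\rho,x^++y^+\rangle}\,e^{\langle x^+,y^+\rangle/2t}\,w\big(\sigma(x)+\sigma(y)\big)\,dx\,dy$$
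*is finite if and only if $f=h_{P,z(a)}$ for some $a\in(0,\infty)^r$ and some polynomial $P\neq0$ with*
$$\int_1^\infty s^{\,n-1+2\deg P}\,w(s)\,ds<\infty .$$

The functions $h_{P,z}$ with $P\ne0$ are nonzero elements of $L^2(X)$. Hence the condition $I_w(f)<\infty$ forces $f=0$ **exactly when** $\int_1^\infty s^{n-1}w(s)\,ds=\infty$. For $w(s)=(1+s)^{-N}$, uniqueness holds exactly when $N\le n$. For $N>n$, the solutions are those with $\deg P<(N-n)/2$.

The case $w=1$ already contains (1), since $e^{-\langle\rho,x^+\rangle}\le\Xi(x)$ and $\langle x^+,y^+\rangle\le\sigma(x)\sigma(y)$. In higher rank, the new weight is smaller by a factor $e^{-c\sigma(x)\sigma(y)}$ wherever the angle between $x^+$ and $y^+$ is bounded below.

We also find the exact threshold for the original weight.

**Theorem 2.** *Let $w$ be admissible and $0\ne f\in L^2(X)$. Let $J_w(f)$ be the integral in (1) with the extra factor $w(\sigma(x)+\sigma(y))$. Then $J_w(f)<\infty$ if and only if $f=h_{P,z(a)}$ with a scalar $a>0$ and*
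$$\int_1^\infty s^{\,n+\ell+2d-2+2\deg P}\,w(s)\,ds<\infty .$$
*In particular, (1) remains true with the denominator $(1+\sigma(x)+\sigma(y))^N$ if and only if $N\le n+\ell+2d-1$.*

For the critical Hardy and Cowling–Price conditions, put
$$\|f\|_{\beta,s,p}=\big\|(1+\sigma)^{-s}\psi^{-1}e^{\beta\sigma^2}f\big\|_{L^p(X,\psi^2dx)} .$$

**Theorem 3.** *Let $\beta_0,\beta_1>0$ with $16t^2\beta_0\beta_1=1$. Let $s_0,s_1\in\mathbb R$, $1\le p_0,p_1\le\infty$, and $0\neq f\in L^2(X)$. Then $\|f\|_{\beta_0,s_0,p_0}$ and $\|u\|_{\beta_1,s_1,p_1}$ are both finite if and only if $f=h_{P,z(\beta_0)}$ with*
$$(1+|Y|)^{\deg P-s_i}\in L^{p_i}(\mathbb R^n)\qquad(i=0,1).$$
*In particular:*

1. *The bounds $|f|\lesssim\psi e^{-\beta_0\sigma^2}$ and $|u|\lesssim\psi e^{-\beta_1\sigma^2}$ hold exactly for the multiples of $h_{z(\beta_0)}$.*
2. *No nonzero $f$ has both $e^{\beta_0\sigma^2}f$ and $e^{\beta_1\sigma^2}u$ in $L^2(X)$.*

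Statement 1 removes both restrictions from the critical-case theorem of [PS].

The reduction by the Radon transform follows [PS, SS1, SS2]. Two further ingredients appear to be new. One is a Euclidean Beurling theorem with no absolute value in the exponent (Proposition 4). The other is a sharp estimate for $h_{P,z}$ at fixed complex time, with an upper bound valid up to the chamber walls (Proposition 6).

## 2. Standard facts

General references are [He, GV]. We regard $\psi$ and $\Xi$ also as $W$-invariant functions on $\mathfrak a$. Put
$$\Pi(\lambda)=\prod_{\alpha\in\Sigma^+}(1+|\langle\alpha,\lambda\rangle|)^{m_\alpha/2},\qquad\lambda\in\mathfrak a_{\mathbb C},$$
and recall that $\sum_{\alpha\in\Sigma^+}m_\alpha=n-\ell$.

**Geometry.** In the coordinates $x=k\operatorname{Exp}H$, $H\in\mathfrak a^+$, we have $dx=c\,\delta(H)\,dH\,dk$, where $\delta(H)=\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\langle\alpha,H\rangle$. In the coordinates $x=\operatorname{Exp}Y$, we have $\psi^2dx=c\,dY$. The function $\log\psi$ is Lipschitz on $\mathfrak a$. On $\overline{\mathfrak a^+}$,
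$$\psi(H)\asymp\Pi(H)e^{-\langle\rho,H\rangle},\qquad \Xi(H)\asymp e^{-\langle\rho,H\rangle}\prod_{\alpha\in\Sigma_0^+}(1+\langle\alpha,H\rangle).\tag{2}$$
The second estimate is Anker's [A]. The Cartan projection satisfies
$$|(g^{-1}x)^+-x^+|\le\sigma(go).\tag{3}$$

Let $B=K/M$, and let $A(x,b)\in\mathfrak a$ be Helgason's horocyclic distance. Thus $A(k\exp(H)vo,kM)=H$ for $v$ in the Iwasawa nilpotent group $\mathsf N$. It is real analytic and satisfies $A(gx,gb)=A(x,b)+A(go,gb)$.

By Kostant's convexity theorem [K], $A(x,b)$ lies in the convex hull of $Wx^+$. The inner product between two $W$-orbits is largest at their representatives in $\overline{\mathfrak a^+}$, where it is nonnegative. Therefore
$$\langle A(x,b),A(y,b')\rangle\le\langle x^+,y^+\rangle\qquad(b,b'\in B).\tag{4}$$

**Fourier analysis.** Put $e_{\lambda,b}(x)=e^{\langle i\lambda+\rho,A(x,b)\rangle}$ and $\mathcal Ff(\lambda,b)=\int_Xf\,e_{-\lambda,b}\,dx$. The Plancherel extension of $\mathcal F$ is injective on $L^2(X)$ and turns $\Delta$ into multiplication by $-|\lambda|^2-|\rho|^2$.

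The spherical function $\varphi_\lambda=\int_Be_{\lambda,b}\,db$ is $W$-invariant in $\lambda$, and $\varphi_0=\Xi$. For $y=go$,
$$\varphi_\lambda(y,x):=\varphi_\lambda(g^{-1}x)=\int_Be_{-\lambda,b}(y)\,e_{\lambda,b}(x)\,db.\tag{5}$$
With Harish-Chandra's function $\mathbf c$,
$$h_z(y,x)=\frac1{|W|}\int_{\mathfrak a}e^{-z[\lambda]-z[\rho]}\varphi_\lambda(y,x)\,|\mathbf c(\lambda)|^{-2}d\lambda.\tag{6}$$
Put $\widetilde P(\lambda,b)=P(\partial_Y)e_{-\lambda,b}(\operatorname{Exp}Y)|_{Y=0}$. By (5), (6) and Plancherel's theorem, $h_{P,z}\in L^2(X)$ and
$$\mathcal Fh_{P,z}=\widetilde P\,e^{-z[\lambda]-z[\rho]},\qquad e^{it\Delta}h_{P,z}=h_{P,z+it}.\tag{7}$$

We have $\langle\lambda,A(\operatorname{Exp}Y,kM)\rangle=\langle\operatorname{Ad}(k)\lambda,Y\rangle+O(|Y|^2)$. So if $P$ has degree $m$ and leading homogeneous part $P_m$, then $\widetilde P(\lambda,kM)$ is a polynomial in $\lambda$ with leading part $P_m(-i\operatorname{Ad}(k)\lambda)$. Since $\operatorname{Ad}(K)\mathfrak a=\mathfrak p$, this gives
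$$\deg_\lambda\widetilde P=\deg P.\tag{8}$$

**The Paley–Wiener theorem for distributions** ([EHO]; [He, Ch. III, §5]). Let $Q$ be smooth on $\mathfrak a_{\mathbb C}\times B$ and holomorphic in $\lambda$, with $|Q(\lambda,b)|\le C(1+|\lambda|)^Ce^{R|\operatorname{Im}\lambda|}$. Suppose that
$$\lambda\mapsto\int_BQ(\lambda,b)e_{\lambda,b}(x)\,db\quad\text{is $W$-invariant for each }x\in X.\tag{9}$$
Then $Q$ is the Fourier transform of a unique compactly supported distribution, whose support lies in $\{\sigma\le R\}$. If $Q$ is polynomial in $\lambda$, this applies for every $R>0$. The distribution is then supported at $o$, so $Q=\widetilde P$ for some $P$.

**The Harish-Chandra expansion** ([G]; [AJ, §2.2]). For $H\in\mathfrak a^+$ and almost every real $\lambda$, $\varphi_\lambda(\operatorname{Exp}H)$ is the sum over the $W$-translates of $\lambda$ of
$$\mathbf c(\lambda)\,e^{\langle i\lambda-\rho,H\rangle}\,\Theta(\lambda,H),\qquad \Theta(\lambda,H)=\sum_\mu\Gamma_\mu(\lambda)e^{-\langle\mu,H\rangle}.$$
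Here $\mu$ runs over the nonnegative integer combinations of simple roots, and $\Gamma_0=1$. The $\Gamma_\mu$ are rational functions with no poles in $\Omega=\mathfrak a+i\overline{\mathfrak a^+}$. They satisfy Gangolli's bound $|\Gamma_\mu(\lambda)|\le C(1+|\mu|)^C$ uniformly on $\Omega$.

Put $\varepsilon(H)=\min(1,\min_\alpha|\langle\alpha,H\rangle|)$. Summing the series shows that $\Theta$ is holomorphic in $H$ for $\operatorname{Re}H\in\mathfrak a^+$ and that, uniformly for $\lambda\in\Omega$,
$$|\Theta(\lambda,H)|\lesssim\varepsilon(\operatorname{Re}H)^{-C},\qquad \Theta(\lambda,H)\to1\ \text{ as }\min_{\alpha\in\Sigma^+}\langle\alpha,\operatorname{Re}H\rangle\to\infty.\tag{10}$$
By the Gindikin–Karpelevich and Stirling formulas, $\mathbf c(-\lambda)^{-1}$ is holomorphic near $\Omega$. On $\Omega$,
$$|\mathbf c(-\lambda)^{-1}|\lesssim\Pi(\lambda),\qquad \mathbf c(-\lambda)^{-1}\sim c_0\prod_{\alpha\in\Sigma^+}\langle-i\lambda,\alpha\rangle^{m_\alpha/2}\ \text{ as }\min_\alpha|\langle\lambda,\alpha\rangle|\to\infty,\tag{11}$$
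with $c_0\ne0$.

Finally, we use the following elementary fact.

**(E)** Exponentials of distinct polynomials without constant term are linearly independent over the ring of polynomials.

## 3. A one-sided Beurling theorem in $\mathbb R^\ell$

Write $\widehat\phi(y)=\int\phi(x)e^{-i\langle x,y\rangle}dx$. Inequality (4) is one-sided: with an absolute value on the left it fails when $-1\notin W$. We therefore need the following result.

**Proposition 4.** *Let $L\ge0$ be an integer. Suppose that $\phi,\widehat\phi\in L^1(\mathbb R^\ell)$, $\phi\neq0$, and*
$$\iint_{\langle x,y\rangle>0}\frac{|\phi(x)||\widehat\phi(y)|\,e^{\langle x,y\rangle}}{(1+|x|+|y|)^L}\,dx\,dy<\infty .$$
*Then $\phi=pe^q$ with polynomials $p,q$, where $\deg p<L$, $\deg q=2$, and the quadratic part of $q$ is real and negative definite. In particular, no such $\phi$ exists for $L=0$.*

The Gaussian regularization and the use of acute sectors come from [Hö, BDJ]. The additional point is to pair the regularized function with its conjugate, so that only one sign of $\langle x,y\rangle$ is needed.

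*Proof.* Let $g=\phi*e^{-|\cdot|^2/2}$. This function is nonzero, integrable on $\mathbb R^\ell$, and entire, with $|g(\zeta)|\le\|\phi\|_1e^{|\zeta|^2/2}$. Also $\widehat g=c\,\widehat\phi\,e^{-|\cdot|^2/2}$. Define the continuous function
$$D(x)=\int|\widehat g(y)|\,(1+e^{\langle x,y\rangle})\,dy .$$

*Step 1: an integral bound.* We claim that
$$\int|g(x)|\,D(x)\,(1+|x|)^{-L}dx<\infty.\tag{12}$$
The term $1$ in $D$ is harmless. For the other term, use the identity
$$-\tfrac12|x-v|^2-\tfrac12|y|^2+\langle x,y\rangle=-\tfrac12|x-v-y|^2+\langle v,y\rangle .$$
Integrating first in $x$ bounds that term by a constant times
$$\iint|\phi(v)||\widehat\phi(y)|\,e^{\langle v,y\rangle}(1+|v+y|)^{-L}\,dv\,dy .$$
The region $\langle v,y\rangle\le0$ contributes at most $\|\phi\|_1\|\widehat\phi\|_1$. On its complement, $|v+y|\ge(|v|+|y|)/\sqrt2$, so the hypothesis applies. This proves (12).

By polar coordinates and continuity at the origin, almost every unit vector $\omega$ satisfies
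$$C_\omega:=\int_{\mathbb R}|g(s\omega)|\,D(s\omega)\,(1+|s|)^{-L}ds<\infty .$$
Fourier inversion also gives, for real $x$ and $0\le\theta\le\pi$,
$$|g(e^{-i\theta}x)|\le\int|\widehat g(y)|\,e^{\langle x,y\rangle\sin\theta}dy\le D(x).\tag{13}$$

*Step 2: a product is a polynomial.* Put $g^*(\zeta)=\overline{g(\bar\zeta)}$, and fix $\omega$ with $C_\omega<\infty$. For $0<\theta<\pi$ and $\tau\in\mathbb C$, let
$$\Phi_\theta(\tau)=g^*(\tau\omega)\,g(e^{-i\theta}\tau\omega),\qquad\Psi_\theta(\tau)=\int_0^\tau\Phi_\theta .$$
For real $s$ we have $\Phi_\theta(e^{i\theta}s)=\overline{\Phi_\theta(s)}$. Hence (13) gives
$$|\Psi_\theta(\tau)|\le C_\omega(1+|\tau|)^L\qquad(\tau\in\mathbb R\cup e^{i\theta}\mathbb R).$$

Let $\theta\ne\pi/2$. Take either acute sector bounded by these two lines, and let $e^{i\beta}$ be its bisecting direction. In that sector,
$$(1+|\tau|)/\sqrt2\le|1+e^{-i\beta}\tau|\le1+|\tau|.$$
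The opening is less than $\pi/2$ and $\Psi_\theta$ has order at most $2$. The Phragmén–Lindelöf principle, applied to $\Psi_\theta(\tau)(1+e^{-i\beta}\tau)^{-L}$, therefore gives
$$|\Psi_\theta(\tau)|\le2^{L/2}C_\omega(1+|\tau|)^L$$
throughout the sector.

Letting $\theta\uparrow\pi/2$ gives this bound for $\Psi_{\pi/2}$ in the first and third quadrants. Letting $\theta\downarrow\pi/2$ gives it in the second and fourth. By Liouville's theorem, $\Phi_{\pi/2}$ is a polynomial of degree less than $L$.

Consequently, each homogeneous Taylor term of $g^*(\zeta)g(-i\zeta)$ of degree at least $L$ vanishes at almost every real unit vector, and so vanishes identically. Thus $g^*(\zeta)g(-i\zeta)$ is a nonzero polynomial of degree less than $L$.

*Step 3: factorization.* The zero set of an irreducible complex polynomial is irreducible as an analytic set. Hence the divisor of $g^*$ is that of a polynomial factor of $g^*(\zeta)g(-i\zeta)$. Dividing by this factor leaves a zero-free entire function of order at most $2$. So $g=p_1e^{q_1}$ with $\deg p_1<L$ and $\deg q_1\le2$; compare [BDJ, §2].

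By (E), $q_1^*(\zeta)+q_1(-i\zeta)$ is constant. This shows that the quadratic part of $q_1$ is real.

Consider the class of nonzero functions $pe^q$ with $\deg p<L$, $\deg q\le2$ and real quadratic part. An integrable member has negative definite quadratic part, and its Fourier transform and inverse Fourier transform belong to the class. Thus $g$, $\widehat g$, $\widehat\phi=c^{-1}\widehat g\,e^{|\cdot|^2/2}$ and finally $\phi$ belong to it. ∎

## 4. Rigidity on $X$

**Proposition 5.** *If $0\ne f\in L^2(X)$ and $I_w(f)<\infty$ for some admissible $w$, then $f=h_{P,z(a)}$ for some $P\neq0$ and $a\in(0,\infty)^r$.*

*Proof. Step 1: passing to a monotone weight.* Put
$$d\mu_f=|f|\,\Xi\,dx,\qquad d\mu_u=|u|\,\Xi\,dy,\qquad\kappa(x,y)=\langle x^+,y^+\rangle/2t\ge0 .$$
By (2) and admissibility, there is an integer $L\ge1$ with
$$\iint e^{\kappa}\,(1+\sigma(x)+\sigma(y))^{-L}\,d\mu_f(x)\,d\mu_u(y)<\infty.\tag{14}$$

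Since $u\ne0$, the $x$-integral is finite for some $y$ with $y^+\in\mathfrak a^+$. A ball of some radius $c>0$ about $y^+$ lies in $\mathfrak a^+$, and its points all pair nonnegatively with $x^+$. So $\langle x^+,y^+\rangle\ge c\,\sigma(x)$ for every $x$. The same argument applies with $f$ and $u$ interchanged. Hence, for some $\epsilon>0$,
$$\int e^{\epsilon\sigma}d\mu_f+\int e^{\epsilon\sigma}d\mu_u<\infty.\tag{15}$$

Let $E(s)=e^{s_+}(L+s_+)^{-L}$, where $s_+=\max(s,0)$. This function is nondecreasing on $\mathbb R$. Using (15) where $\kappa\le\epsilon(\sigma(x)+\sigma(y))$, and (14) elsewhere, we obtain
$$\iint E(\kappa)\,d\mu_f\,d\mu_u<\infty.\tag{16}$$

*Step 2: Euclidean reduction.* The Radon transform
$$Rf(kM,H)=e^{\langle\rho,H\rangle}\int_{\mathsf N}f(k\exp(H)vo)\,dv$$
satisfies
$$\int_{\mathfrak a}Rf(b,H)\,\eta(H)\,dH=\int_Xf(x)\,e^{\langle\rho,A(x,b)\rangle}\,\eta(A(x,b))\,dx$$
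whenever the integrands are nonnegative or the right side converges absolutely. This is the Iwasawa integration formula.

Put $F=\int_BR|f|(b,\cdot)\,db$ and $U=\int_BR|u|(b,\cdot)\,db$. Since $\int_Be^{\langle\rho,A(x,b)\rangle}db=\Xi(x)$, (15) gives $F,U\in L^1(\mathfrak a)$. By (4), the monotonicity of $E$, and (16),
$$\iint_{\mathfrak a\times\mathfrak a}F(H)\,U(H')\,E\big(\langle H,H'\rangle/2t\big)\,dH\,dH'<\infty.\tag{17}$$

By (15), the integral defining $\mathcal Ff(\lambda,\cdot)$ gives a continuous $L^1(B)$-valued function of $\lambda\in\mathfrak a$. It agrees with the Plancherel transform, because the truncations of $f$ to balls converge both in $L^2(X)$ and in $L^1(\Xi\,dx)$. The same holds for $u$.

For $\chi\in L^\infty(B)$, put $F_\chi=\int_B\chi(b)Rf(b,\cdot)\,db$, and define $U_\chi$ likewise. Then $|F_\chi|\le\|\chi\|_\infty F$ and $|U_\chi|\le\|\chi\|_\infty U$. Moreover,
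$$\widehat{F_\chi}(\lambda)=\int_B\chi(b)\,\mathcal Ff(\lambda,b)\,db,\qquad\widehat{U_\chi}(\lambda)=e^{-it(|\lambda|^2+|\rho|^2)}\widehat{F_\chi}(\lambda).$$
Set $\phi_\chi(H)=e^{i|H|^2/4t}F_\chi(H)$. The formula for the Euclidean Schrödinger kernel gives
$$|U_\chi(H')|=c_t\,|\widehat{\phi_\chi}(H'/2t)|\quad\text{for almost every }H'.$$
Thus $\phi_\chi$ and $\widehat{\phi_\chi}$ are integrable. By (17), Proposition 4 applies, with exponent $2L$, to every nonzero $\phi_\chi$. Taking Fourier transforms of the resulting Gaussians gives
$$\widehat{F_\chi}=p_\chi e^{q_\chi},\qquad\deg p_\chi<2L,\qquad q_\chi(\lambda)=-\big\langle(4S_\chi+i/t)^{-1}\lambda,\lambda\big\rangle+\langle v_\chi,\lambda\rangle,$$
where $S_\chi$ is real, symmetric and positive definite, and $v_\chi\in\mathfrak a_{\mathbb C}$.

Some $F_\chi$ is nonzero because $f\ne0$. Applying (E) to $\widehat{F_{\chi+\chi'}}=\widehat{F_\chi}+\widehat{F_{\chi'}}$ shows that all nonzero $F_\chi$ have the same $q_\chi=q$, and hence the same $S_\chi=S$. Therefore
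$$Q(\lambda,\cdot)=e^{-q(\lambda)}\mathcal Ff(\lambda,\cdot)$$
becomes a polynomial of degree less than $2L$ when paired with any $\chi\in L^\infty(B)$. By Lagrange interpolation, $Q$ is itself a polynomial in $\lambda$ of degree less than $2L$, with coefficients in $L^1(B)$.

*Step 3: the exponent is $W$-invariant.* By (5), the function
$$f_\lambda(x):=e^{q(\lambda)}\int_BQ(\lambda,b)\,e_{\lambda,b}(x)\,db=\int_Xf(y)\,\varphi_\lambda(y,x)\,dy\tag{18}$$
is $W$-invariant in $\lambda\in\mathfrak a$. It does not vanish for all $\lambda$ and $x$, since otherwise (6) would give $e^\Delta f=0$. It is real analytic in $x$, being an eigenfunction of $\Delta$.

Hence some derivative of $f_\lambda$ at $x=o$ is a nonzero $W$-invariant function of $\lambda$. By (18), it is a polynomial times $e^{q(\lambda)}$. By (E), $q$ is $W$-invariant.

The group $W$ fixes no nonzero vector, so the linear part of $q$ vanishes. Also, $S$ commutes with $W$. The $\mathfrak a_j$ are pairwise inequivalent irreducible $W$-modules, so each eigenspace of $S$ is a sum of some of them. Thus $S=a\in(0,\infty)^r$, and $q(\lambda)=-z(a)[\lambda]$.

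*Step 4: identifying the polynomial.* By (18) and Step 3, $Q$ satisfies (9) for real $\lambda$, and hence for complex $\lambda$. Take a smooth approximate identity $(\theta_\nu)$ on $K$, and put
$$Q_\nu(\lambda,b)=\int_K\theta_\nu(k)\,Q(\lambda,k^{-1}b)\,dk .$$
Each $Q_\nu$ has smooth coefficients. It satisfies (9) because $A(kx,kb)=A(x,b)$. By the Paley–Wiener theorem and (8), it belongs to the finite-dimensional space $\{\widetilde P:\deg P<2L\}$.

The coefficients of $Q_\nu$ converge in $L^1(B)$ to those of $Q$. So $Q=\widetilde P$ for some $P\ne0$. By (7), $f$ is a constant multiple of $h_{P,z(a)}$, and the constant can be absorbed in $P$. ∎

## 5. The heat kernel at complex time

Sharp bounds at real time are due to Anker and Ji [AJ] and Anker and Ostellari [AO]. Inside the chamber we shift the contour in the Harish-Chandra expansion, as in [AJ]. To reach the walls we complexify the space variable and use subharmonicity, in the spirit of the Levinson–Sjöberg theorem.

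**Proposition 6.** *Let all $\operatorname{Re}z_j>0$, and put $a=\operatorname{Re}\frac1{4z}$. Let $P\neq0$ have degree $m$ and leading homogeneous part $P_m$.*

*(a) For every $x\in X$,*
$$|h_{P,z}(x)|\lesssim(1+\sigma(x))^m\,\psi(x)\,e^{-a[x^+]}.$$

*(b) Let $\omega\in\mathfrak p$ be a regular unit vector with $P_m(z^{-1}\omega)\neq0$. Then the reverse inequality holds for $x=\operatorname{Exp}Z$ whenever $|Z|$ is sufficiently large and $Z/|Z|$ is sufficiently close to $\omega$.*

Here regular means $\operatorname{Ad}(K)$-conjugate to a point of $\mathfrak a^+$. The directions allowed in (b) are dense in the unit sphere of $\mathfrak p$.

*Proof.* Define the $W$-invariant function
$$V(H)=e^{z^{-1}[H]/4}\,h_z(\operatorname{Exp}H),\qquad H\in\mathfrak a .$$
The upper bounds in Steps 1–3 are locally uniform in $z$.

*Step 1: $V$ extends holomorphically to a tube.* The function $A$ is real analytic and $B$ is compact. So there is $r_0>0$ such that $Y\mapsto A(\operatorname{Exp}Y,b)$ extends holomorphically to $\{Y\in\mathfrak a_{\mathbb C}:|Y|<r_0\}$, with a bound independent of $b$. For $H_1,Y\in\mathfrak a$, the cocycle identity gives
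$$A(\operatorname{Exp}(H_1+Y),b)=A(\operatorname{Exp}H_1,b)+A(\operatorname{Exp}Y,\exp(-H_1)b).$$
Hence, for real $\lambda$, the function $\varphi_\lambda\circ\operatorname{Exp}$ extends to the complex ball of radius $r_0$ about $H_1$, where it is bounded by $C(H_1)e^{C|\lambda|}$. These extensions agree on overlaps. The Gaussian in (6) now shows that $V$ extends holomorphically to the tube $|\operatorname{Im}H|<r_0$. The extension is $W$-invariant.

*Step 2: estimates inside the chamber.* Insert the Harish-Chandra expansion in (6), and use the $W$-invariance of $|\mathbf c(\lambda)|^2=\mathbf c(\lambda)\mathbf c(-\lambda)$. For $H\in\mathfrak a^+$ this gives
$$h_z(\operatorname{Exp}H)=e^{-z[\rho]-\langle\rho,H\rangle}\int_{\mathfrak a}e^{-z[\lambda]+i\langle\lambda,H\rangle}\,\frac{\Theta(\lambda,H)}{\mathbf c(-\lambda)}\,d\lambda .$$
By analytic continuation, the formula holds for $H=H_1+iH_2$ with $H_1\in\mathfrak a^+$ and $|H_2|<r_0$.

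Put $\lambda_0=\frac i2z^{-1}H_1$. Its imaginary part is $2aH_1\in\mathfrak a^+$. By (10) and (11), we may move the contour to $\lambda_0+\mathfrak a$. Completing the square gives
$$V(H)=e^{-z[\rho]-\langle\rho,H\rangle}\int_{\mathfrak a}e^{-z[\xi+\frac12z^{-1}H_2]}\,\frac{\Theta(\xi+\lambda_0,H)}{\mathbf c(-\xi-\lambda_0)}\,d\xi.\tag{19}$$
Each root belongs to a single $\mathfrak a_j$, so $|\langle\alpha,\lambda_0\rangle|\asymp\langle\alpha,H_1\rangle$. In particular, $\Pi(\xi+\lambda_0)\lesssim\Pi(\xi)\Pi(H_1)$. Thus (2), (10) and (11) yield
$$|V(H_1+iH_2)|\lesssim\psi(H_1)\,\varepsilon(H_1)^{-C}.\tag{20}$$
By $W$-invariance, (20) holds for every regular $H_1\in\mathfrak a$ and $|H_2|<r_0$.

Now let $H=H_1$ be real, and let $\langle\alpha,H\rangle\to\infty$ for every $\alpha\in\Sigma^+$. Dominated convergence in (19), using (10) and (11), gives
$$e^{\langle\rho,H\rangle}\,\mathbf c(-\lambda_0)\,V(H)\longrightarrow e^{-z[\rho]}\int_{\mathfrak a}e^{-z[\xi]}d\xi\neq0 .$$
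Hence
$$|V(H)|\gtrsim\psi(H)\quad\text{when }\min_{\alpha\in\Sigma^+}\langle\alpha,H\rangle\text{ is large}.\tag{21}$$

*Step 3: removing the singularity at the walls.* We have
$$\log\frac1{\varepsilon(H_1)}\le\sum_{\alpha\in\Sigma^+}\log^+\frac1{|\langle\alpha,H_1\rangle|}.$$
Since $\log^+(1/|s|)$ is integrable on $\mathbb R$, the averages of the right side over complex balls of radius $r_0/2$ are bounded independently of the center.

Apply the sub-mean inequality for the subharmonic function $\log|V|$ on these balls. By (20) and the Lipschitz continuity of $\log\psi$, we get $|V(H)|\lesssim\psi(\operatorname{Re}H)$ whenever $|\operatorname{Im}H|<r_0/2$. Cauchy's estimates then give
$$|V(H)|+|\nabla V(H)|\lesssim\psi(H)\qquad(H\in\mathfrak a).\tag{22}$$
This proves (a) for $P=1$, locally uniformly in $z$.

*Step 4: derivatives.* Fix $x$, and put
$$s=1+\sigma(x),\qquad \mathcal M(x)=\psi(x)e^{-a[x^+]},\qquad v_x(Y)=h_z(\operatorname{Exp}(Y/s),x)\quad(Y\in\mathfrak p,\ |Y|\le1).$$
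Let $\sigma(y)\le1/s$, and let $\tau\in\mathbb C$ satisfy $|\tau|\le c/s^2$, with $c$ small and fixed. Replacing $(o,z)$ by $(y,z+\tau)$ moves the Cartan projection by at most $1/s$, by (3), and changes $a$ by $O(s^{-2})$. So $a[x^+]$ changes by $O(1)$, and Step 3 gives
$$|h_{z+\tau}(y,x)|\lesssim\mathcal M(x).$$
Since $\partial_\tau h_{z+\tau}=\Delta_yh_{z+\tau}$, Cauchy's estimates in $\tau$ give
$$|(s^{-2}\Delta_y)^jh_z(y,x)|\le C_j\,\mathcal M(x)\qquad(j\ge0).$$

In the coordinates $y=\operatorname{Exp}(Y/s)$, $|Y|\le1$, the operators $s^{-2}\Delta_y$ are uniformly elliptic. Their coefficients are bounded in every $C^j$ norm, uniformly in $s\ge1$. Iterated interior elliptic estimates therefore give
$$\|v_x\|_{C^j(|Y|\le1/2)}\le C_j'\,\mathcal M(x)\qquad(j\ge0).\tag{23}$$
Since $h_{P,z}(x)=P(s\partial_Y)v_x(0)$, part (a) follows.

*Step 5: the lower bound.* Let $x=\operatorname{Exp}Z$ run through any sequence with $|Z|\to\infty$ and $Z/|Z|\to\omega$. Since $\omega$ is regular, (21) eventually gives $|V(x^+)|\gtrsim\psi(x)$, that is, $|h_z(x)|\gtrsim\mathcal M(x)$.

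Fix $Y$ with $|Y|\le1$, and put $y=\operatorname{Exp}(Y/s)$. Then
$$v_x(Y)=V(H')\exp\Big(-\sum_{j=1}^r\frac{\operatorname{dist}_{X_j}(y_j,x_j)^2}{4z_j}\Big),$$
where $H'=(\exp(-Y/s)x)^+$ satisfies $|H'-x^+|\le1/s$. By (22), $V(H')/V(x^+)\to1$.

Each $X_j$ has bounded nonpositive curvature. By Hessian comparison, the Hessian of $\operatorname{dist}_{X_j}(\cdot,x_j)^2$ near the origin is $O(s)$. Its gradient at the origin is $-2Z_j$. Taylor's formula gives
$$\operatorname{dist}_{X_j}(y_j,x_j)^2=|Z_j|^2-\frac2s\langle Z_j,Y_j\rangle+O(1/s).$$
Consequently,
$$v_x(Y)/h_z(x)\longrightarrow e^{\langle z^{-1}\omega,Y\rangle/2}.$$
By (23) and the Arzelà–Ascoli theorem, all derivatives at $Y=0$ converge as well. Hence
$$\frac{h_{P,z}(x)}{s^m\,h_z(x)}\longrightarrow P_m(z^{-1}\omega/2)\ne0 .$$
This holds along every such sequence, which proves (b). ∎

## 6. Proofs of the theorems

We first record the size of the candidate solutions. Let $f=h_{P,z}$ with $z=z(a)$, $P\ne0$ and $m=\deg P$. By (7), $u=h_{P,z+it}$. Direct computation gives
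$$\operatorname{Re}\frac1{4z}=a,\qquad z+it=4ita\,z,\qquad\operatorname{Re}\frac1{4(z+it)}=\frac1{16t^2a}.\tag{24}$$
For a function $g$ on $X$ and $H\in\mathfrak a^+$, put
$$g^\flat(H)=e^{-\langle\rho,H\rangle}\,\delta(H)\int_K|g(k\operatorname{Exp}H)|\,dk .$$
Let $\gamma=m+(n-\ell)/2$. Proposition 6(a), (2), (24) and the bound $\delta(H)\le e^{2\langle\rho,H\rangle}$ give
$$f^\flat(H)\lesssim(1+|H|)^\gamma e^{-a[H]},\qquad u^\flat(4taH)\lesssim(1+|H|)^\gamma e^{-a[H]}.\tag{25}$$

Call $H_0\in\mathfrak a^+$ *good* if $P_m(z^{-1}\operatorname{Ad}(k)H_0)\ne0$ for some $k\in K$. Good vectors are dense in $\mathfrak a^+$. By (24), $(z+it)^{-1}4ta=-iz^{-1}$. Thus Proposition 6(b) applies both to $f$ in the direction of $\operatorname{Ad}(k)H_0$ and to $u$ in the direction of $\operatorname{Ad}(k)(4taH_0)$.

For large $H$ in a small cone about any vector of $\mathfrak a^+$, we have $\delta(H)\asymp e^{2\langle\rho,H\rangle}$ and $\Pi(H)\asymp|H|^{(n-\ell)/2}$. Therefore:

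**(R)** Both inequalities in (25) can be reversed for large $H$ in an open cone about any good vector.

### Proof of Theorem 1

By Proposition 5, it remains to decide when $I_w(f)<\infty$ for $f=h_{P,z(a)}$. The map $H'\mapsto4taH'$ preserves $\mathfrak a^+$. In polar coordinates, with $x^+=H$ and $y^+=4taH'$,
$$I_w(f)=c\iint_{\mathfrak a^+\times\mathfrak a^+}f^\flat(H)\,u^\flat(4taH')\,e^{2\langle aH,H'\rangle}\,w(|H|+4t|aH'|)\,dH\,dH'.\tag{26}$$
The exponents in (25) and (26) combine to $-a[H-H']$.

For the upper bound, use $w(|H|+4t|aH'|)\le w(|H|)$ and integrate in $H'$. For the lower bound, use (R), restricting $H$ to the far part of a smaller cone and $H'$ to $|H'-H|\le1$. For some constants $R,C>0$ we obtain
$$\int_R^\infty s^{2\gamma+\ell-1}w(Cs)\,ds\ \lesssim\ I_w(f)\ \lesssim\ \int_0^\infty(1+s)^{2\gamma+\ell-1}w(s)\,ds .$$
Since $2\gamma+\ell-1=n-1+2m$, both outer integrals converge exactly under the stated condition. ∎

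### Proof of Theorem 2

Since $I_w\le J_w$, Proposition 5 again reduces the problem to $f=h_{P,z(a)}$. By (2), $J_w(f)$ is comparable to the integral (26) with two changes: $e^{2\langle aH,H'\rangle}$ is replaced by $e^{2|H||aH'|}$, and there is an extra factor
$$\prod_{\alpha\in\Sigma_0^+}(1+\langle\alpha,H\rangle)(1+\langle\alpha,H'\rangle).$$
The combined exponent is now
$$\mathcal E(H,H')=2|H||aH'|-a[H]-a[H'] .$$

Suppose $a_i<a_j$ for some $i,j$. For unit vectors $H\in\mathfrak a_i\cap\overline{\mathfrak a^+}$ and $H'\in\mathfrak a_j\cap\overline{\mathfrak a^+}$, we have $\mathcal E(H,H')=a_j-a_i>0$. By density, $\mathcal E$ is positive at some pair of good vectors. By homogeneity, $\mathcal E\ge c(|H|^2+|H'|^2)$ on an open cone about that pair. Then (R) and the polynomial lower bound on $w$ give $J_w(f)=\infty$. So $a$ must be scalar.

For scalar $a$, we have $\mathcal E=-a(|H|-|H'|)^2$. Put $s=|H|$ and $s'=|H'|$. By (25), $J_w(f)$ is at most a constant times
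$$\int_0^\infty\!\!\int_0^\infty\big((1+s)(1+s')\big)^{\gamma+d+\ell-1}e^{-a(s-s')^2}\,w(s+4tas')\,ds\,ds'.$$
By (R), it is at least a constant times the same integral over $s,s'\ge R$, for some $R$. As in the previous proof, convergence is equivalent to
$$\int_1^\infty s^{2(\gamma+d+\ell-1)}w(s)\,ds<\infty .$$
Finally, $2(\gamma+d+\ell-1)=n+\ell+2d-2+2m$. ∎

### Proof of Theorem 3

Suppose both norms are finite. Recall that $e^{-\langle\rho,x^+\rangle}\lesssim\psi(x)$ and $\psi^2dx=c\,dY$. For sufficiently large $N$, Hölder's inequality gives
$$\int_X|f(x)|\,e^{-\langle\rho,x^+\rangle}\,e^{\beta_0\sigma(x)^2}(1+\sigma(x))^{-N}dx<\infty,$$
and likewise for $u$ with $\beta_1$. Since $2\sqrt{\beta_0\beta_1}=1/(2t)$,
$$\langle x^+,y^+\rangle/2t\le\beta_0\sigma(x)^2+\beta_1\sigma(y)^2 .$$
Hence $I_w(f)<\infty$ for $w(s)=(1+s)^{-2N}$, and Proposition 5 gives $f=h_{P,z(a)}$.

The lower bounds of Proposition 6(b) hold in cones about a dense set of directions. By (24), finiteness of the two norms therefore forces $a_j\ge\beta_0$ and $(16t^2a_j)^{-1}\ge\beta_1$ for every $j$. Thus $a=\beta_0$.

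Now let $f=h_{P,z(\beta_0)}$ for any $P\ne0$. By Proposition 6, both $\psi^{-1}e^{\beta_0\sigma^2}|f|$ and $\psi^{-1}e^{\beta_1\sigma^2}|u|$, evaluated at $\operatorname{Exp}Y$, are $O((1+|Y|)^{\deg P})$. They are comparable to $|Y|^{\deg P}$ far out in an open cone of $\mathfrak p\cong\mathbb R^n$. Since $\psi^2dx=c\,dY$, the two norms are finite exactly under the stated conditions.

The two special cases are $s_0=s_1=0$ with $p_0=p_1=\infty$ and with $p_0=p_1=2$. ∎
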